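# Short proofs of the classification of stationary monotone states and of unique mixing for Yang–Baxter–Hecke shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale, Fidaleo and Lu proved that the shift-invariant states of the monotone C\*-algebra form a segment. Their proof combines a normal form for words in the generators with norm estimates for ergodic averages. We give a proof that needs neither. It compresses a word by two projections and applies the Cauchy–Schwarz inequality. We also give direct proofs, without averaging, of their unique mixing theorem for Yang–Baxter–Hecke algebras and of its Boolean counterpart.

## 1. Introduction

### The theorem

Let $\mathcal W$ be the set of finite strictly increasing sequences of integers, including the empty sequence. Write $h(s)$ for the first entry of $s$, with $h(\emptyset)=+\infty$, and write concatenation as juxtaposition.

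The monotone Fock space is $\ell^2(\mathcal W)$, with orthonormal basis $(e_s)$ and vacuum $\Omega=e_\emptyset$. For $i\in\mathbb Z$, the creator $a_i^*$ and the annihilator $a_i$ are given by

$$
a_i^*e_s=\begin{cases}e_{is}&\text{if } i<h(s),\\0&\text{otherwise,}\end{cases}
\qquad
a_ie_s=\begin{cases}e_t&\text{if } s=it,\\0&\text{if } h(s)\ne i.\end{cases}
$$

Let $\mathfrak M$ be the unital C\*-algebra they generate. Adding $1$ to every entry of every sequence defines a unitary that fixes $\Omega$. It implements the *shift*, the automorphism $\alpha$ with $\alpha(a_i)=a_{i+1}$. In particular the vacuum state $\omega(x)=\langle x\Omega,\Omega\rangle$ is $\alpha$-invariant.

A *letter* is one of the operators $a_i,a_i^*$, and a *word* is a nonempty product of letters. The words and $1$ span a dense subspace of $\mathfrak M$.

**Theorem A** ([1, Theorem 5.12]). *There is a state $\omega_\infty$ on $\mathfrak M$, the state at infinity, that vanishes on every word. The $\alpha$-invariant states on $\mathfrak M$ are exactly*

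$$
\gamma\,\omega+(1-\gamma)\,\omega_\infty,\qquad 0\le\gamma\le1 .
$$

The other principal theorem of [1] is a criterion for unique mixing of the shift on Yang–Baxter–Hecke algebras. We state and prove it as Theorem B in Section 4. Section 5 treats the Boolean case.

### Earlier proofs

The proof of Theorem A in [1] has three ingredients.

1. **A normal form.** An induction with several cases reduces words to "$\lambda$-forms" and "$\pi$-forms" [1, Lemmas 5.4 and 5.5].
2. **An ergodic estimate.** A sum of $N$ translates of a suitable word has norm $O(\sqrt N)$. This is proved through the Yang–Baxter realisation of the Fock space [1, Lemma 4.1, Proposition 4.2, Lemma 5.1], following Dykema and Fidaleo [7].
3. **The state at infinity.** The identity is shown to lie outside the closed span of the words [1, Proposition 5.8].

Crismale, Fidaleo and Griseta [6] refined the normal form to a Hamel basis, and used Theorem A to classify spreadable states.

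The simplest version of the argument that I know is due to Crismale, Del Vecchio, Rossi and Wysoczański, for the weakly monotone algebra [5, Theorem 2.10]. They obtain the ergodic estimate directly from orthogonality. They still need both that estimate and a normal form [5, Lemma 2.9 and Proposition 2.1].

Crismale, Del Vecchio and Rossi [4] proved that $\mathfrak M$ is an AF algebra. In the proof of their Proposition 3.5 they observe that, under the letters with indices in $[-n,n]$, the Fock space splits into a null part and copies of a finite Fock space, on which $a_na_n^*$ is the vacuum projection. Identities (1) and (2) below express the same phenomenon, and we prove them from the definitions. For invariant states, [4, Remark 3.2] refers back to [1].

### What is new

The theorems are due to [1]; the contribution here is their proofs. The projections $Q_n=a_na_n^*$ are nested and are translates of one another, so an invariant state cannot distinguish them. This reduces Theorem A to one line,

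$$
\varphi(w)=\varphi(Q_mwQ_m)=\varphi(Q_nwQ_n)=\varphi(Q_0)\,\omega(w),
$$

valid for an invariant state $\varphi$ and an *arbitrary* word $w$ with indices in $(m,n]$. No word is rewritten, no average is taken, and no structure theory of $\mathfrak M$ is used. The same computation shows that the translates of every state converge, and it covers the weakly monotone algebra too (Section 3).

For Theorem B, one application of Cauchy–Schwarz replaces both the ergodic estimate and the mixing criterion that [1] imports from [8].

We use two standard facts throughout. First, a state satisfies

$$
|\varphi(yz)|^2=|\varphi(z^*y^*)|^2\le\|y\|^2\,\varphi(z^*z).\tag{CS}
$$

Second, a bounded sequence of functionals that converges pointwise on a set with dense span converges pointwise everywhere.

## 2. Proof of Theorem A

The operator $Q_n=a_na_n^*$ is the projection onto the closed span of $\{e_s:h(s)>n\}$. So $Q_n$ decreases with $n$, and $\alpha(Q_n)=Q_{n+1}$.

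**Two identities.** Let $w$ be a word, and choose integers $m<n$ so that all its indices lie in $(m,n]$. Then

$$
Q_mwQ_m=w,\tag{1}
$$

$$
Q_nwQ_n=\omega(w)\,Q_n.\tag{2}
$$

For (1), let $i>m$. The operator $a_i$ kills $e_s$ unless $h(s)=i$, and in that case it gives a vector $e_t$ with $h(t)\ge i$. Hence $a_i=a_iQ_m=Q_ma_i$, and the same holds for $a_i^*$ by taking adjoints. Apply this to the first and last letters of $w$.

For (2), fix $s$ with $h(s)>n$. Letters of index $i\le n$ treat $e_s$ as a vacuum: $a_ie_s=0$ and $a_i^*e_s=e_{is}$. Since a letter inspects only the first entry of a sequence, $w$ acts on $e_s$ step by step as it acts on $\Omega$, with $s$ carried along at the end. Thus either $w\Omega=0=we_s$, or

$$
w\Omega=e_u\quad\text{and}\quad we_s=e_{us}
$$

for a sequence $u$ whose entries are at most $n$. Now $Q_ne_{us}$ equals $e_s$ if $u$ is empty, and $0$ otherwise. In every case $Q_nwe_s=\omega(w)e_s$, which is (2).

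**The states in the segment are invariant.** Let $\rho_j$ be the vector state of $e_{(j)}$. By (1), $\rho_j(w)=0$ for $j\le m$. So as $j\to-\infty$, the states $\rho_j$ converge pointwise to a state $\omega_\infty$ that vanishes on all words. It is invariant because $\alpha$ maps words to words. Hence every convex combination of $\omega$ and $\omega_\infty$ is invariant.

**There are no others.** Let $\varphi$ be an invariant state. Then $\gamma=\varphi(Q_k)\in[0,1]$ does not depend on $k$, so $\varphi$ vanishes on the projection $Q_m-Q_n$. By (CS), we may replace $Q_m$ by $Q_n$ at either end of a product inside $\varphi$. Therefore

$$
\varphi(w)\overset{(1)}{=}\varphi(Q_mwQ_m)=\varphi(Q_nwQ_n)\overset{(2)}{=}\gamma\,\omega(w).
$$

The states $\varphi$ and $\gamma\omega+(1-\gamma)\omega_\infty$ thus agree on every word and on $1$, so they are equal. ∎

## 3. Further consequences of the two identities

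This section is not needed for Theorem A. We first strengthen that theorem to a convergence statement.

**Proposition 1.** *Let $\varphi$ be any state on $\mathfrak M$, and put $\gamma_\pm=\lim_{k\to\pm\infty}\varphi(Q_k)$. For every $x\in\mathfrak M$,*

$$
\lim_{k\to\pm\infty}\varphi(\alpha^k(x))=\gamma_\pm\,\omega(x)+(1-\gamma_\pm)\,\omega_\infty(x).
$$

*Proof.* The limits $\gamma_\pm$ exist because $\varphi(Q_k)$ is monotone and bounded. Take $w,m,n$ as in Section 2, and put $D=Q_m-Q_n$. By (1) and (2),

$$
w-\omega(w)Q_n=DwQ_m+Q_nwD .
$$

Apply the state $\varphi\circ\alpha^k$ and use (CS). Since $\|w\|\le1$,

$$
\big|\varphi(\alpha^k(w))-\omega(w)\varphi(Q_{n+k})\big|
\le 2\big(\varphi(Q_{m+k})-\varphi(Q_{n+k})\big)^{1/2}.
$$

The right side tends to $0$ as $k\to\pm\infty$. This proves the claim for words. It is trivial for $1$, and the general case follows by density. ∎

**Failure of unique ergodicity.** The identities also recover the negative result of [1, Section 5]. Suppose the averages $\frac1N\sum_{k=0}^{N-1}\alpha^k(Q_0)$ converged weakly to some $z\in\mathfrak M$. Then $\omega(z)=1$. Also $\rho_j(z)=0$ for every $j$, since $\rho_j(Q_k)=0$ for $k\ge j$. But (2) gives $\rho_j(w)=\omega(w)$ for $j>n$, so $\rho_j\to\omega$ pointwise as $j\to+\infty$. This is a contradiction. Hence $(\mathfrak M,\alpha)$ is neither uniquely ergodic nor uniquely mixing with respect to its fixed-point algebra.

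**The weakly monotone algebra.** Allow nondecreasing sequences, and let $a_i^*e_s=e_{is}$ whenever $i\le h(s)$. The projection $Q_n$ onto the closed span of $\{e_s:h(s)>n\}$ is now $a_{n+1}a_{n+1}^*$. With this one change, Section 2 applies word for word. After the reflection $i\mapsto-i$, this proves [5, Theorem 2.10].

## 4. Unique mixing for Yang–Baxter–Hecke algebras

### Setting and statement

Let $H=\ell^2(\mathbb Z)$, with basis $(e_i)$ and shift $Ue_i=e_{i+1}$. Let $T$ be a bounded selfadjoint operator on $H\otimes H$, and let $T_k$ denote $T$ acting on factors $k$ and $k+1$ of $H^{\otimes n}$. Assume that $T$ is a *Yang–Baxter–Hecke operator*, meaning that

$$
T_1T_2T_1=T_2T_1T_2,\qquad T^2=(q-1)T+q\quad\text{for some }q\ge-1 .
$$

Put $P_0=1$, and for $n\ge1$ define operators on $H^{\otimes n}$ by

$$
R_n=1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1},\qquad P_n=(1\otimes P_{n-1})R_n .
$$

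The construction of the deformed Fock space rests on the following fact [2, Proposition 1]: $P_n$ is $c_n$ times an orthogonal projection, where $c_n=\prod_{k=1}^n(1+q+\dots+q^{k-1})\ge0$.

The $n$-particle space is $H^{\otimes n}/\ker P_n$, with inner product $\langle\xi,\eta\rangle_T=\langle P_n\xi,\eta\rangle$. The Fock space is the orthogonal sum of these spaces, with vacuum $\Omega$ in degree $0$ and vacuum state $\omega$. The creators are $a_i^*\xi=e_i\otimes\xi$. Their adjoints $a_i$ kill $\Omega$, and the commutation relations of the model [3] are

$$
a_ia_j^*=\delta_{ij}1+\sum_{k,l}t^{ik}_{jl}\,a_k^*a_l,
\qquad\text{where}\quad T(e_j\otimes e_l)=\sum_{i,k}t^{ik}_{jl}\,e_i\otimes e_k .\tag{3}
$$

The hypotheses of [1] are:

- **(H1)** $M:=\sup_n\|R_n\|<\infty$.
- **(H2)** $T$ commutes with $U\otimes U$.
- **(H3)** For each $i,j$, the sum in (3) is finite.

By (H1) the $a_i$ are bounded, as Step 1 below also shows. Let $\mathfrak R_T$ be the unital C\*-algebra they generate. By (H2), the operators $U^{\otimes n}$ define a unitary on the Fock space that fixes $\Omega$ and implements the shift $\alpha(a_i)=a_{i+1}$.

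**Theorem B** ([1, Theorem 4.3]). *Under (H1)–(H3), the system $(\mathfrak R_T,\alpha)$ is uniquely mixing:*

$$
\lim_{|k|\to\infty}f(\alpha^k(x))=f(1)\,\omega(x)\qquad(x\in\mathfrak R_T,\ f\in\mathfrak R_T^*).
$$

*In particular, $\omega$ is the only invariant state.*

### Proof

It is standard that Wick ordering determines a state whose GNS vector is killed by all annihilators; see [9]. We use an asymptotic form of that idea.

**Lemma 2.** *Let $\alpha$ be an automorphism of a unital C\*-algebra $A$, and let $a_i\in A$ satisfy $\alpha(a_i)=a_{i+1}$. Suppose that for some constant $M$,*

$$
\sum_{i\in F}a_i^*a_i\le M\,1\quad\text{for every finite }F\subset\mathbb Z.\tag{4}
$$

*If $z=ya_i$ or $z=a_i^*y$ with $y\in A$, then $\alpha^k(z)\to0$ weakly as $|k|\to\infty$.*

*Proof.* For any state $\varphi$, (CS) and (4) give

$$
\sum_{k\in\mathbb Z}|\varphi(\alpha^k(z))|^2\le\|y\|^2\sum_{k\in\mathbb Z}\varphi(a_{i+k}^*a_{i+k})\le M\|y\|^2 .
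$$

So $\varphi(\alpha^k(z))\to0$. The states span $A^*$. ∎

*Proof of Theorem B.*

**Step 1: inequality (4) holds.** Take an $n$-particle vector with $n\ge1$. Represent it by $\xi\perp\ker P_n$, so that $P_n\xi=c_n\xi$. Expand $R_n\xi=\sum_ie_i\otimes\eta_i$. For every $\zeta\in H^{\otimes(n-1)}$,

$$
\langle\xi,e_i\otimes\zeta\rangle_T=\langle(1\otimes P_{n-1})R_n\xi,\,e_i\otimes\zeta\rangle=\langle\eta_i,\zeta\rangle_T .
$$

Thus $\eta_i$ represents $a_i\xi$, and

$$
\begin{aligned}
\sum_i\|a_i\xi\|_T^2&=\langle(1\otimes P_{n-1})R_n\xi,R_n\xi\rangle=\langle P_n\xi,R_n\xi\rangle\\
&=c_n\langle\xi,R_n\xi\rangle\le Mc_n\|\xi\|^2=M\|\xi\|_T^2 .
\end{aligned}
$$

Each $a_i$ kills $\Omega$ and maps distinct particle spaces into orthogonal ones, so (4) follows.

**Step 2: Wick ordering.** In a word, count the pairs consisting of an annihilator and a creator somewhere to its right. By (H3), substituting (3) for an adjacent pair $a_ia_j^*$ gives finitely many terms, each with a smaller count. So every polynomial $x$ in the letters can be written as $x=c1+z$, where $z$ is a linear combination of words with all creators to the left of all annihilators.

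Each such word begins with a creator or ends with an annihilator. Hence $\omega(z)=0$, so $c=\omega(x)$, and Lemma 2 gives

$$
f(\alpha^k(x))\to f(1)\,\omega(x)\qquad\text{for every } f\in\mathfrak R_T^*.
$$

By density this holds for all $x\in\mathfrak R_T$. Taking $f$ to be an invariant state gives $f=\omega$. ∎

Wick ordering is used in [1] as well. Inequality (4) is the adjoint form of the estimate underlying [1, Lemma 4.1], which is obtained there from operator monotonicity of the square root. Lemma 2 takes the place of [1, Proposition 4.2] and of the criterion [8, Proposition 2.3], by which [1] passes from norm convergence of averages along all subsequences to mixing.

## 5. The Boolean case

The Boolean Fock space is $\mathbb C\Omega\oplus\ell^2(\mathbb Z)$, with $a_i^*\Omega=e_i$ and $a_i^*e_j=0$. The operator $p=a_ia_i^*$ is the projection onto $\mathbb C\Omega$ for every $i$, so it is fixed by the shift.

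The operators $p$, $a_i$, $a_i^*$ and $a_i^*a_j$ are exactly the matrix units of the standard basis. The unital C\*-algebra generated by the $a_i$ is therefore $\mathfrak B=\mathcal K+\mathbb C1$, where $\mathcal K$ denotes the compact operators. Let $\omega$ be the vacuum state and $\omega_\infty$ the state that vanishes on $\mathcal K$. Then

$$
E(x)=\omega(x)\,p+\omega_\infty(x)(1-p)
$$

defines a conditional expectation onto $\mathbb Cp\oplus\mathbb C(1-p)$.

**Theorem C** ([1, Section 7]). *For every $x\in\mathfrak B$, $\alpha^k(x)\to E(x)$ weakly as $|k|\to\infty$. The fixed-point algebra is $\mathbb Cp\oplus\mathbb C(1-p)$, and the invariant states are exactly $\gamma\omega+(1-\gamma)\omega_\infty$ with $0\le\gamma\le1$.*

*Proof.* The $a_i^*a_i$ are mutually orthogonal projections, so (4) holds with $M=1$. By Lemma 2, the translates of $a_i$, $a_i^*$ and $a_i^*a_j$ tend weakly to $0$, and $E$ vanishes on these elements. Both $\alpha$ and $E$ fix $1$ and $p$. The convergence follows by density.

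Consequently $x$ is fixed if and only if $x=E(x)$. An invariant state satisfies

$$
\varphi=\varphi\circ E=\varphi(p)\,\omega+(1-\varphi(p))\,\omega_\infty .
$$

Conversely, $\omega$ and $\omega_\infty$ are invariant, because $\alpha$ is implemented by a unitary fixing $\Omega$ and preserves $\mathcal K$. ∎
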